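\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\MD}{MD}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title{The Foulkes--Howe conjecture fails in almost every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadamard and Howe expected the Foulkes--Howe map $S^d(S^dV)\to S^d(S^dV)$ to be an isomorphism, so that the Chow variety of products of $d$ linear forms would have no equation of lower degree than Brill's. Computer calculations refuted this for $d=5$ and $d=6$. For $\dim V\geq d$, I prove that it is false for every $d\geq5$, except possibly for certain multiples of $30$ that lie between twin primes. I also exhibit an irreducible $GL(V)$-module that occurs in the kernel if and only if $d-1$ or $d+1$ is composite.
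\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $V$ be a finite-dimensional complex vector space. The {\it Chow variety} $Ch_d(V)\subset\mathbb{P}S^dV$ consists of the products of $d$ linear forms. Brill's classical equations, of degree $d+1$, cut it out as a set, and Guan \cite{Guan} determined the $GL(V)$-module that they span. The next question about the ideal of $Ch_d(V)$ is whether it contains anything in lower degree.

This is a question about the {\it Foulkes--Howe map}
$$h_{\delta,d}:S^\delta(S^dV)\to S^d(S^\delta V),$$
whose kernel is $I_\delta(Ch_d(V^*))$. Hadamard \cite{Had} conjectured, and Howe \cite{Howe} later suggested, that $h_{\delta,d}$ is injective for $\delta\leq d$. For a given $d$, this {\it Foulkes--Howe conjecture} amounts to the statement that $h_{d,d}$ is an isomorphism. By a theorem of McKay \cite{McKay}, that statement implies that $S^d(S^bV)$ embeds in $S^b(S^dV)$ for all $b\geq d$, as conjectured by Foulkes \cite{Foulkes}. Black and List \cite{BL} proposed the same approach in the language of symmetric groups.

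The map $h_{d,d}$ is an isomorphism for $d\leq4$. M\"uller and Neunh\"offer \cite{MN}, who verified the case $d=4$, found by computer that $h_{5,5}$ has a kernel. Cheung, Ikenmeyer and Mkrtchyan \cite{CIM} decomposed this kernel and showed, again by computer, that $h_{6,6}$ has a kernel too. I know of no published result on whether $h_{d,d}$ is injective for any $d\geq7$, although Sivek \cite{Sivek} suggested a way in which one might prove failure for large parameters. Positive results are known far from the diagonal: $h_{\delta,d}$ is surjective for $\delta\gg d$ by Brion \cite{Brion}, and for $\delta\geq d(d-1)$ by the recent preprint \cite{OAI}. See \cite{RSW} for a survey, and \cite[\S7]{GCT} for the problem of finding explicit modules that are, or are not, in the kernel.

\subsection{Result}

\begin{theorem}\label{main}
Let $d\geq5$ and $\dim V\geq d$. Then $h_{d,d}$ is not injective, so that $Ch_d(V)$ has equations of degree $d$, except possibly when all of the following hold:
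\begin{enumerate}
\item $d-1$ and $d+1$ are both prime;
\item $d\equiv30$ or $150\pmod{210}$;
\item $d\geq570$.
\end{enumerate}
\end{theorem}

By the sieve bound for twin primes \cite{HR}, the Foulkes--Howe conjecture can therefore hold for at most $O(x/\log^2x)$ values $d\leq x$. The case $d=6$ of Theorem \ref{main} is quoted from \cite{CIM}. All other cases, including $d=5$, are proved here without a computer.

The appearance of twin primes reflects a property of the ideal itself. For a partition $\lambda$, write $S_\lambda V$ for the corresponding Schur module.

\begin{theorem}\label{module}
Let $d\geq5$ and $\dim V\geq d$, and put
$$\lambda(d)=(d^2-3d+2,\ d+1,\ 3,\ 2^{d-3}).$$
Then $S_{\lambda(d)}V^*$ occurs in $I_d(Ch_d(V))$ if and only if $d-1$ or $d+1$ is composite.
\end{theorem}

\begin{remark}
The partition $\lambda(5)=(12,6,3,2,2)$ is one of the eight found in \cite{CIM}. I do not know whether $h_{d,d}$ has a kernel for the values of $d$ left out of Theorem \ref{main}. The results do not contradict Foulkes' conjecture, which is trivial on the diagonal. They show that for almost every $d$, a proof of it by McKay's theorem cannot start from the diagonal.
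\end{remark}

\subsection{Overview of method}
For binary forms the Foulkes--Howe map is triangular, by the usual proof of the fundamental theorem on symmetric polynomials \cite[I.2]{Mac}. The triangularity survives when anticommuting variables are added and partitions are replaced by partitions with marked corners, as in the theory of symmetric functions in superspace \cite{DLM}.

I combine this with a mixed discriminant in $d$ further variables. The result is a family of subspaces of $S^d(S^dV^*)$ on which restriction to the Chow variety is still given by a square triangular matrix. Its diagonal entries are now integers $D_d(\nu)$, which count with signs the pairs of disjoint $d\times d$ permutation matrices avoiding the Young diagram $\nu$. These are two-symbol analogues of the signed counts of Latin squares that Kumar and Landsberg \cite{KL} related to $h_{d,d}$.

The numbers $D_d(\nu)$ can be computed by a recursion. This recursion shows that $D_d(\nu)=0$ when the columns of $\nu$ record a run of the Euclidean algorithm on $d$ and an integer coprime to $d$. Every zero of small enough size gives an equation.

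\subsection{Organization}
Section \ref{prelim} fixes notation for the Foulkes--Howe map, marked partitions and mixed discriminants. In \S\ref{construction} and \S\ref{restriction} I construct the polynomials and the triangular matrix. In \S\ref{computing} I derive the recursion. In \S\ref{zeros} I find zeros of $D_d$ and prove Theorem \ref{main}, and in \S\ref{smallest} I classify the smallest zeros and prove Theorem \ref{module}.

\section{Preliminaries}\label{prelim}

\subsection{The Foulkes--Howe map}\label{FHmap}
The map $h_{\delta,d}$ includes $S^\delta(S^dV)$ in $V^{\otimes\delta d}$, transposes the $\delta\times d$ array of tensor factors, and projects to $S^d(S^\delta V)$. For Hadamard's identification of its kernel with $I_\delta(Ch_d(V^*))$, see \cite[\S8.6]{Tensors}. From now on I regard $S^d(S^dV^*)$ as the space of polynomials of degree $d$ on $S^dV$, and write
$$I_d=I_d(Ch_d(V))\subset S^d(S^dV^*).$$

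The map $h_{d,d}$ is natural in $V$. Hence the multiplicity of $S_\lambda V^*$ in $I_d$ is the same for all $V$ whose dimension is at least the number of rows of $\lambda$. By Pieri's rule (see \cite{FH}), every $\lambda$ occurring in $S^d(S^dV^*)$ has at most $d$ rows. So in Theorems \ref{main} and \ref{module} we may use any convenient $V$ of dimension at least $d$.

\subsection{Marked partitions}
I identify a partition $\nu$ with its Young diagram $\{(i,j):1\leq j\leq\nu_i\}$, and write $\nu'$ for its conjugate. The dominance order is denoted by $\trianglelefteq$. A {\it corner} of $\nu$ is a cell $(i,j)$ with $\nu_i=j$ and $\nu'_j=i$. The number $c(\nu)$ of corners is the number of distinct row lengths, and also the number of distinct column heights.

\begin{definition}
A {\it marked partition} is a pair $(\nu,G)$, where $G$ is a set of corners of $\nu$. Let $\cP_{n,q}$ be the set of marked partitions with $|\nu|=n$ and $|G|=q$. With $d$ fixed, call a nonempty partition $\nu$ {\it small} if
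$$|\nu|\leq d-2+\binom{c(\nu)}{2}.$$
\end{definition}

Marked partitions are the overpartitions of \cite{CL}.

\begin{lemma}\label{fits}
Every cell $(i,j)$ of a small partition $\nu$ satisfies $i+j\leq d-1$. In particular, $\nu$ has at most $d-2$ rows and at most $d-2$ columns.
\end{lemma}

\begin{proof}
We may assume that $(i,j)$ is a corner, with $a$ corners above it and $b$ corners below it. The diagram contains the $i\times j$ rectangle, at least $1+\cdots+a$ cells to its right, and at least $1+\cdots+b$ cells below it. Since $i>a$ and $j>b$, we have $ij\geq i+j-1+ab$. Therefore
$$|\nu|\geq i+j-1+ab+\binom{a+1}{2}+\binom{b+1}{2}=i+j-1+\binom{c(\nu)}{2},$$
and so $i+j-1\leq d-2$.
\end{proof}

\subsection{Mixed discriminants}
The {\it mixed discriminant} of $d\times d$ matrices $H_1,\dots,H_d$ is
$$\MD(H_1,\dots,H_d)=\sum_{\sigma,\tau\in\fS_d}\sgn(\sigma)\sgn(\tau)\prod_{i=1}^d(H_i)_{\sigma(i),\tau(i)}.$$
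It is the coefficient of $t_1\cdots t_d$ in $\det(\sum t_iH_i)$. Thus it is symmetric and multilinear, and replacing every $H_i$ by $\Gamma^TH_i\Gamma$ multiplies it by $\det(\Gamma)^2$.

\begin{definition}
For $X\subset\{1,\dots,d\}^2$, let
$$D_d(X)=\sum_{\sigma,\tau}\sgn(\sigma)\sgn(\tau),$$
where the sum is over all $\sigma,\tau\in\fS_d$ such that, for every $i$, the cells $(i,\sigma(i))$ and $(i,\tau(i))$ are distinct and lie outside $X$.
\end{definition}

\section{The kernel of the Foulkes--Howe map}

\subsection{Construction of the polynomials}\label{construction}
Fix $d\geq3$ and integers $n\geq q\geq1$ such that
\begin{equation}\label{range}
n\leq d-2+\binom q2.
\end{equation}
Then $\nu$ is small for every $(\nu,G)\in\cP_{n,q}$. Let $V=U\oplus W$, where
$$U=\mathbb{C}x\oplus\mathbb{C}y\oplus Z,\qquad Z=\langle z_1,\dots,z_q\rangle,\qquad W=\langle w_1,\dots,w_d\rangle,$$
so that $\dim V=d+q+2$. Consider the block diagonal subgroup $L=\mathbb{C}^*\times\mathbb{C}^*\times GL(Z)\times GL(W)$ of $GL(V)$ and its character
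$$\chi(\alpha,\beta,g_Z,g_W)=\alpha^{n-q}\beta^{d(d-2)-n}\det(g_Z)\det(g_W)^2,$$
where $\alpha$ scales $x$ and $\beta$ scales $y$. Define
$$M_{n,q}=\{F\in S^d(S^dV^*):F(g\cdot f)=\chi(g)F(f)\ \text{for all } g\in L,\ f\in S^dV\}.$$

For a monomial $m$, let $[m]$ denote the operation of taking the coefficient of $m$. For $f\in S^dV$ and a monomial $m\in S^{d-2}U$, define the $d\times d$ matrix
$$H_m(f)=\Big([m]\,\frac{\partial^2f}{\partial w_a\partial w_b}\Big)_{1\leq a,b\leq d}.$$
Let $(\nu,G)\in\cP_{n,q}$, and let $i_1<\cdots<i_q$ be the rows of the corners in $G$. For $\pi\in\fS_q$ and $1\leq i\leq d$, put
$$m_i^\pi=\begin{cases}
x^{\nu_i-1}z_{\pi(s)}\,y^{d-2-\nu_i}& \text{if } i=i_s,\\
x^{\nu_i}\,y^{d-2-\nu_i}& \text{if } i\notin\{i_1,\dots,i_q\}.
\end{cases}$$
These are monomials by Lemma \ref{fits}. Define
\begin{equation}\label{defF}
F_{\nu,G}(f)=\sum_{\pi\in\fS_q}\sgn(\pi)\MD\big(H_{m_1^\pi}(f),\dots,H_{m_d^\pi}(f)\big).
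\end{equation}

\begin{lemma}\label{basis}
The polynomials $F_{\nu,G}$, for $(\nu,G)\in\cP_{n,q}$, form a basis of $M_{n,q}$.
\end{lemma}

\begin{proof}
Write $S^dV=\bigoplus_kS^kW\otimes S^{d-k}U$. By Pieri's rule, $S_{(2^d)}W=(\det W)^{\otimes2}$ can occur in $S^{k_1}W\otimes\cdots\otimes S^{k_d}W$ only if all $k_i\leq2$, hence only if all $k_i=2$. In that case it occurs once, and the projection onto it is the mixed discriminant, which is symmetric. Consequently
\begin{equation}\label{identify}
[m_1]\cdots[m_d]\longmapsto\MD(H_{m_1},\dots,H_{m_d})
\end{equation}
is a $GL(U)$-isomorphism from $S^d(S^{d-2}U^*)$ onto the space of polynomials in $S^d(S^dV^*)$ that transform by $\det(g_W)^2$ under $GL(W)$.

An element of $S^d(S^{d-2}U^*)$ transforms by $\det(g_Z)$ exactly when it has weight one in each $z_s$ and is alternating under permutations of the $z_s$. A basis of these elements is given by the nonzero alternating sums over $\fS_q$-orbits of products $[m_1]\cdots[m_d]$. Such a sum is zero if some $m_i$ contains two of the $z_s$, or if two of the $m_i$ differ only in which $z_s$ they contain. Otherwise $\fS_q$ acts freely on the orbit and the sum is nonzero. In that case the numbers $d-2-\deg_ym_i$ form a partition $\nu$, and the $m_i$ containing some $z_s$ single out $q$ distinct row lengths, that is, $q$ corners. The conditions on $\alpha$ and $\beta$ say that $|\nu|=n$.
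\end{proof}

\subsection{Restriction to the Chow variety}\label{restriction}
Consider the linear forms
$$\bar l_k=y+u_kx+\sum_{s=1}^qv_{ks}z_s,\qquad l_k=\bar l_k+\sum_{a=1}^d\Gamma_{ka}w_a\qquad(1\leq k\leq d).$$
The products $l_1\cdots l_d$ are dense in $Ch_d(V)$. By the Leibniz rule, $H_m(l_1\cdots l_d)=\Gamma^TN_m\Gamma$, where
\begin{equation}\label{defN}
(N_m)_{kk}=0,\qquad (N_m)_{kk'}=[m]\prod_{j\neq k,k'}\bar l_j\quad(k\neq k').
\end{equation}
Therefore every $F\in M_{n,q}$ satisfies
$$F(l_1\cdots l_d)=\det(\Gamma)^2\,\bar F(u,v)$$
for a polynomial $\bar F$, and $F\in I_d$ if and only if $\bar F=0$.

Let $(\mu,K)\in\cP_{n,q}$, and write $K=\{(a_1,b_1),\dots,(a_q,b_q)\}$ with $a_1<\cdots<a_q$. Define the monomial
$$\mathfrak{m}_{\mu,K}=\prod_{k=1}^du_k^{\mu'_k}\cdot\prod_{s=1}^q\frac{v_{b_s,s}}{u_{b_s}}.$$

\begin{lemma}\label{test}
A polynomial $F\in M_{n,q}$ lies in $I_d$ if and only if $[\mathfrak{m}_{\mu,K}]\bar F=0$ for all $(\mu,K)\in\cP_{n,q}$.
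\end{lemma}

\begin{proof}
The polynomial $\bar F$ is invariant under permutations of the index $k$, since permuting the $l_k$ does not change $\det(\Gamma)^2$. By the definition of $M_{n,q}$, it is alternating under permutations of the index $s$, and all of its monomials have the form
$$u_1^{\rho_1}\cdots u_d^{\rho_d}\,v_{k_1,1}\cdots v_{k_q,q},\qquad\sum_k\rho_k=n-q.$$
If $k_s=k_t$ for some $s\neq t$, exchanging $s$ and $t$ shows that the coefficient is zero. If $k_s\neq k_t$ but $\rho_{k_s}=\rho_{k_t}$, we get the same conclusion by also exchanging $k_s$ and $k_t$.

In the remaining case, put $\kappa_k=\rho_k+1$ for $k\in\{k_1,\dots,k_q\}$ and $\kappa_k=\rho_k$ otherwise. The numbers $\kappa_{k_s}$ are distinct and positive. Permute the index $k$ so that $\kappa$ is weakly decreasing and each $k_s$ is the last index at which $\kappa$ takes the value $\kappa_{k_s}$. Then permute the index $s$ so that $k_1>\cdots>k_q$. This changes the coefficient at most by a sign, and the monomial becomes $\mathfrak{m}_{\mu,K}$ with $\mu=\kappa'$ and $b_s=k_s$.
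\end{proof}

Thus $I_d\cap M_{n,q}$ is the space of linear relations among the rows of the square matrix $T$ with entries
$$T_{(\nu,G),(\mu,K)}=[\mathfrak{m}_{\mu,K}]\,\bar F_{\nu,G}.$$
Partially order $\cP_{n,q}$ as follows: $(\nu,G)\leq(\mu,K)$ if either $\nu\vartriangleleft\mu$, or $\nu=\mu$ and $i_s\leq a_s$ for all $s$. Here, as above, $i_s$ and $a_s$ are the rows of the corners in $G$ and in $K$.

\begin{theorem}\label{triangular}
Assume \eqref{range}. Then $T_{(\nu,G),(\mu,K)}=0$ unless $(\nu,G)\leq(\mu,K)$, and $T_{(\nu,G),(\nu,G)}=D_d(\nu)$. Hence
$$\det T=\prod_{(\nu,G)\in\cP_{n,q}}D_d(\nu),$$
and $I_d\cap M_{n,q}\neq0$ if and only if $D_d(\nu)=0$ for some partition $\nu$ of $n$ with at least $q$ corners.
\end{theorem}

\begin{proof}
By \eqref{defF},
$$\bar F_{\nu,G}=\sum_{\pi\in\fS_q}\ \sum_{\sigma,\tau\in\fS_d}\sgn(\pi)\sgn(\sigma)\sgn(\tau)\prod_{i=1}^d(N_{m_i^\pi})_{\sigma(i),\tau(i)}.$$
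Expand this using \eqref{defN}. The $i$-th factor is zero unless $\sigma(i)\neq\tau(i)$, and a term of it is obtained by choosing one variable from each $\bar l_k$ with $k\neq\sigma(i),\tau(i)$. Let $X$ be the set of cells $(i,k)$ for which the chosen variable is not $y$. Then $X$ has $\nu_i$ cells in row $i$ and avoids the graphs of $\sigma$ and $\tau$. The term equals $\mathfrak{m}_{\mu,K}$ exactly when $X$ has $\mu'_k$ cells in each column $k$ and, for each $s$, the variable $z_{\pi(s)}$ was chosen in the cell $(i_s,b_{\pi(s)})$. Summing over $\pi$, $\sigma$ and $\tau$ gives
\begin{equation}\label{entry}
T_{(\nu,G),(\mu,K)}=\sum_XD_d(X)\,\det\big(\mathbf{1}_X(i_s,b_t)\big)_{1\leq s,t\leq q},
\end{equation}
where $X$ runs over the sets with row sums $\nu$ and column sums $\mu'$, and $\mathbf{1}_X$ is the indicator function of $X$.

Counting the cells in the first $r$ rows of such a set gives
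$$\nu_1+\cdots+\nu_r\leq\sum_k\min(r,\mu'_k)=\mu_1+\cdots+\mu_r.$$
So the sum \eqref{entry} is empty unless $\nu\trianglelefteq\mu$. If $\nu=\mu$, equality holds for every $r$, which forces $X$ to be the Young diagram of $\nu$. Then $\mathbf{1}_X(i_s,b_t)=1$ exactly when $i_s\leq a_t$. If $i_r>a_r$ for some $r$, all entries with $t\leq r\leq s$ vanish, and the determinant in \eqref{entry} is zero. If $G=K$, the matrix is upper unitriangular.

The last assertion follows from Lemmas \ref{basis} and \ref{test}.
\end{proof}

Taking $n=|\nu|$ and $q=c(\nu)$, and using \S\ref{FHmap}, we obtain:

\begin{corollary}\label{criterion}
If $D_d(\nu)=0$ for some small partition $\nu$, then $h_{d,d}$ is not injective for any $V$ with $\dim V\geq d$.
\end{corollary}

\subsection{Computing $D_d(\nu)$}\label{computing}
Let $\nu$ be small, with column heights $j_1\geq\cdots\geq j_\ell\geq1$. Put
$$p_t=d-j_t-t\qquad(1\leq t\leq\ell).$$
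By Lemma \ref{fits}, $p_t\geq1$.

In the exterior algebra on $\xi_1,\eta_1,\dots,\xi_d,\eta_d$, consider the commuting elements
$$\beta_t=-\sum_{k>t}\xi_k\eta_k,\qquad\gamma_t=\Big(\sum_{k>t}\xi_k\Big)\Big(\sum_{k>t}\eta_k\Big).$$
We have $\gamma_t^2=0$, and $\beta_t+\gamma_t$ is the sum of $\xi_k\eta_{k'}$ over distinct $k,k'>t$. Therefore
$$\prod_{i=1}^d(\beta_{\nu_i}+\gamma_{\nu_i})=D_d(\nu)\,\xi_1\eta_1\cdots\xi_d\eta_d.$$
Evaluate this product as follows. Start from $1$, and for $t=1,\dots,d$ in turn:
\begin{itemize}
\item multiply by $\beta_{t-1}+\gamma_{t-1}$ once for each $i\leq d$ with $\nu_i=t-1$ (each multiplication is a {\it row step});
\item then take the coefficient of $-\xi_t\eta_t$ (the $t$-th {\it column step}).
\end{itemize}
The factors used after the $t$-th column step do not involve $\xi_t$ or $\eta_t$, so the final result is $(-1)^dD_d(\nu)$.

Let $p$ be the number of row steps minus the number of column steps made so far. Just before the $t$-th column step, $p=p_t+1\geq2$ if $t\leq\ell$, and $p=d-t+1\geq1$ if $t>\ell$. At any moment when $t$ column steps have been made, the current element has the form $A\beta_t^p+B\gamma_t\beta_t^{p-1}$. Here $(A,B,p)$ starts at $(1,0,0)$ and changes by the rules
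\begin{equation}\label{steps}
\begin{aligned}
\text{row step:}&\quad(A,B,p)\mapsto(A,\ A+B,\ p+1),\\
\text{column step:}&\quad(A,B,p)\mapsto(pA-B,\ (p-1)B,\ p-1).
\end{aligned}
\end{equation}
The first rule follows from $\gamma_t^2=0$. The second follows from $\beta_{t-1}=\beta_t-\xi_t\eta_t$ and $\gamma_{t-1}=\gamma_t+\xi_t\eta_t+\cdots$, where each omitted term contains exactly one of $\xi_t,\eta_t$.

A column step multiplies $A-B$ by $p$, and the last one has $p=1$ and gives the result $A-B$. Hence
\begin{equation}\label{AB}
D_d(\nu)=0\iff A=B\text{ after the last row step}.
\end{equation}

\begin{example}
Let $d=5$ and $\nu=(3,2,1)$. After two row steps, $(A,B)=(1,2)$. Three column steps, each with $p=2$ and each followed by a row step, give $(0,2)$, $(-2,0)$ and $(-4,-4)$. So $D_5(\nu)=0$. The set $\cP_{6,3}$ has only one element, and therefore
$$\sum_{\pi\in\fS_3}\sgn(\pi)\MD\big(H_{x^2z_{\pi(1)}},H_{xyz_{\pi(2)}},H_{y^2z_{\pi(3)}},H_{y^3},H_{y^3}\big)$$
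is a nonzero quintic vanishing on $Ch_5(V)$.
\end{example}

The rules \eqref{steps} can be reduced to a recursion for a single number. Call $t<\ell$ a {\it descent} if $\delta_t=j_t-j_{t+1}$ is positive. Put $\varphi_1=p_1=d-1-j_1$. As long as $t<\ell$ and $\varphi_t>0$, define
$$\varphi_{t+1}=\psi_t-j_{t+1},$$
where $\psi_t=\varphi_t$ if $t$ is not a descent, while at a descent
\begin{align}
\psi_t&=\frac{(j_t-1)(p_t+\delta_t)\varphi_t}{(j_{t+1}-1)p_t+\delta_t\varphi_t}\label{psi1}\\
&=\varphi_t+\delta_t+\frac{\delta_t(\varphi_t-j_{t+1}+1)(p_t-\varphi_t)}{(j_{t+1}-1)p_t+\delta_t\varphi_t}.\label{psi2}
\end{align}
The two expressions agree, as one sees by clearing the denominator. The sequence stops at the first $t$ with $t=\ell$ or $\varphi_t\leq0$.

\begin{proposition}\label{recursion}
Let $\nu$ be small.
\begin{enumerate}
\item If $\varphi_\ell$ is defined, then $D_d(\nu)=0$ if and only if $\varphi_\ell=0$.
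\item If $\varphi_{\ell-1}=0$ and $j_\ell=1$, then $D_d(\nu)=0$.
\item If $t\geq2$ and $\varphi_t$ is defined, then $p_t-\varphi_t\geq j_t-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
At any moment let $j$ be the number of row steps still to be made, and put $C=B+(j-1)A$. By \eqref{steps}, a row step does not change $C$, and a column step replaces $C$ by $pC-jB$. After the last row step $C=B-A$. So by \eqref{AB}, $D_d(\nu)=0$ if and only if $C=0$ just after the $\ell$-th column step.

Just after the $t$-th column step, for $t\leq\ell$, we have $j=j_t$ and $p=p_t$. I claim that if $\varphi_t$ is defined, then at this moment
$$B\neq0\qquad\text{and}\qquad\varphi_t=pC/B.$$
Just before the first column step, $A=1$ and $B=p=d-j_1$, so $pC/B=d-1$. The $t$-th column step multiplies $B$ by $p_t\neq0$ and lowers $pC/B$ by $j_t$. This proves the claim for $t=1$. If $t$ is a descent, there are $\delta_t$ row steps before the next column step. They replace $B$ by $B'=B+\delta_tA$, and
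$$(j_t-1)B'=(j_{t+1}-1)B+\delta_tC=\frac{B}{p_t}\big((j_{t+1}-1)p_t+\delta_t\varphi_t\big).$$
This is nonzero when $\varphi_t>0$, and then $(p_t+\delta_t)C/B'$ equals \eqref{psi1}. The claim follows by induction, and it gives (1).

In (2), we have $C=0$ and $j=1$ just before the $\ell$-th column step. Then $B=C=0$, so $C$ is still zero after that step.

For (3), note that $p_{t+1}-\varphi_{t+1}=(p_t+\delta_t-\psi_t)+j_{t+1}-1$. The bracket equals $p_t-\varphi_t$ if $t$ is not a descent. At a descent, \eqref{psi1} shows that it equals
$$\frac{(j_{t+1}-1)(p_t+\delta_t)(p_t-\varphi_t)}{(j_{t+1}-1)p_t+\delta_t\varphi_t}.$$
Since $p_1-\varphi_1=0$, the bracket is nonnegative by induction.
\end{proof}

\subsection{Zeros from the Euclidean algorithm}\label{zeros}
The fraction in \eqref{psi2} vanishes when $t=1$, and also when $\varphi_t=j_{t+1}-1$. So at a descent with $\varphi_t>0$,
\begin{equation}\label{special}
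\psi_t=\varphi_t+\delta_t\ \text{ if } t=1,\qquad\qquad\psi_t=j_t-1\ \text{ if }\varphi_t=j_{t+1}-1.
\end{equation}
The second rule is a step of the Euclidean algorithm. In lists of column heights below, exponents denote repetition.

\begin{proposition}\label{euclid}
Let $r_0=d$, and let $r_1$ be coprime to $d$ with $2\leq r_1<d/2$. Write the Euclidean algorithm as
$$r_{s-1}=k_sr_s+r_{s+1}\quad(1\leq s\leq m),\qquad r_1>\cdots>r_m>r_{m+1}=1.$$
If
\begin{equation}\label{budget}
r_1-r_m\leq\binom{m+2}{2}-3,
\end{equation}
then the partition $\nu$ with column heights
$$(r_1+1,\ r_1^{k_1-1},\ r_2^{k_2},\ \dots,\ r_m^{k_m},\ 1)$$
is small, and $D_d(\nu)=0$.
\end{proposition}

\begin{proof}
Since $k_1\geq2$, we have $c(\nu)=m+2$. Also
$$|\nu|=2+\sum_{s=1}^m(r_{s-1}-r_{s+1})=d+1+r_1-r_m.$$
So \eqref{budget} says that $\nu$ is small.

We have $\varphi_1=d-2-r_1>0$, and \eqref{special} gives $\varphi_2=d-1-2r_1$. Hence at the last column of height $r_1$, the value of $\varphi$ is $d-1-k_1r_1=r_2-1$. Suppose that at the last column of height $r_s$ it is $r_{s+1}-1$, where $s<m$. This is positive, and \eqref{special} gives $\psi=r_s-1$ there. So at the last column of height $r_{s+1}$ the value of $\varphi$ is
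$$r_s-1-k_{s+1}r_{s+1}=r_{s+2}-1.$$
It follows that $\varphi_t>0$ for $t<\ell-1$, and that $\varphi_{\ell-1}=r_{m+1}-1=0$. Now apply Proposition \ref{recursion}(2).
\end{proof}

There is also a family of zeros that does not come from the Euclidean algorithm.

\begin{proposition}\label{seven}
Let $d=7(k+1)$ with $k\geq2$. The partition $\nu$ with column heights $(8,7^{k-1},6,3)$ is small, and $D_d(\nu)=0$.
\end{proposition}

\begin{proof}
We have $|\nu|=d+3$ and $c(\nu)=4$, so $\nu$ is small. As in the previous proof, $\varphi_k=d-1-7k=6$. Moreover $p_k=p_{k+1}=6k$. By \eqref{psi1},
$$\varphi_{k+1}=\frac{36(6k+1)}{30k+6}-6=\frac{6k}{5k+1},$$
and then
$$\varphi_{k+2}=\frac{5(6k+3)\varphi_{k+1}}{12k+3\varphi_{k+1}}-3=\frac{5(6k+3)}{10k+5}-3=0.$$
Now apply Proposition \ref{recursion}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $d=6$ is proved in \cite{CIM}, so let $d\neq6$. By Corollary \ref{criterion}, it suffices to check that Proposition \ref{euclid} or Proposition \ref{seven} applies. For $m=1,2,3,4,5$, the right side of \eqref{budget} is $0,3,7,12,18$.

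First, if $d-1$ is composite, let $r_1$ be its least prime factor. Then $r_1<d/2$ and $m=1$, so \eqref{budget} holds.

Second, if $d-1$ is prime and $d+1$ is composite, then $d$ is even. Let $r_1$ be the least prime factor of $d+1$. Then $3\leq r_1\leq(d+1)/3<d/2$, and we have $r_2=r_1-1$ and $m=2$, so \eqref{budget} holds.

Third, suppose that $d-1$ and $d+1$ are both prime. Then $d$ is a multiple of $6$, $d\geq12$, and $d\not\equiv\pm1$ modulo $5$ and modulo $7$. In each row of the following table, \eqref{budget} holds.
$$\begin{array}{l|l|c|c}
d&r_1,\dots,r_m&r_1-r_m&\binom{m+2}{2}-3\\ \hline
d\equiv2\pmod5&5,2&3&3\\
d\equiv3\pmod5&5,3,2&3&7\\
d\equiv4\pmod7&7,4,3&4&7\\
d\equiv5\pmod7&7,5,2&5&7\\
d=30&11,8,3,2&9&12\\
d=150&11,7,4,3&8&12\\
d=240&19,12,7,5,2&17&18
\end{array}$$
The first two rows leave only the multiples of $30$. For these, the next two rows and Proposition \ref{seven} leave only $d\equiv2,3\pmod7$, that is, $d\equiv30,150\pmod{210}$.

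Finally, the numbers below $570$ in these two classes are $30$, $150$, $240$, $360$ and $450$. The first three are in the table. The last two do not lie between twin primes, since $361=19^2$ and $451=11\cdot41$.
\end{proof}

\subsection{The smallest zeros and the module $S_{\lambda(d)}V^*$}\label{smallest}

\begin{proposition}\label{classify}
Let $\nu$ be small and suppose that $D_d(\nu)=0$. Then $|\nu|\geq d-2+c(\nu)$. If $c(\nu)=3$ and $|\nu|=d+1$, then the column heights of $\nu$ are one of the following:
\begin{enumerate}
\item[(i)] $(j+1,j^{k-1},1)$, where $jk=d-1$, $j\geq2$ and $k\geq2$;
\item[(ii)] $(j^{k-1},j-1,1)$, where $jk=d+1$, $j\geq3$ and $k\geq2$;
\item[(iii)] $(j+1,j^{k-2},j-1)$, where $jk=d+1$, $j\geq3$ and $k\geq3$.
\end{enumerate}
Conversely, $D_d$ vanishes on the partitions in {\rm(i)} and {\rm(ii)}.
\end{proposition}

\begin{proof}
Suppose that $|\nu|\leq d-2+c(\nu)$. Let $R_t=j_{t+1}+\cdots+j_\ell$, let $c_t$ be the number of descents that are at least $t$, and put
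$$E_t=\varphi_t-R_t+c_t.$$
Then $E_1=d-2+c(\nu)-|\nu|\geq0$. Every descent is followed by a nonempty column, so
\begin{equation}\label{tail}
R_t\geq j_{t+1}+c_{t+1}\qquad(t<\ell).
\end{equation}
Equality holds only if $t=\ell-1$, or if $t=\ell-2$ and $j_{\ell-1}>j_\ell=1$.

Suppose that $t<\ell$, that $\varphi_t$ is defined and that $E_t\geq0$. If $t$ is not a descent, \eqref{tail} gives $\varphi_t\geq j_{t+1}>0$, and $E_{t+1}=E_t$. If $t$ is a descent, it gives $\varphi_t\geq j_{t+1}-1$, and there are two possibilities. If $\varphi_t=0$, then $E_t=0$, $j_{t+1}=1$ and equality holds in \eqref{tail}, so $t=\ell-1$. If $\varphi_t>0$, then \eqref{psi2} and Proposition \ref{recursion}(3) give
\begin{equation}\label{increase}
E_{t+1}-E_t=\delta_t-1+\frac{\delta_t(\varphi_t-j_{t+1}+1)(p_t-\varphi_t)}{(j_{t+1}-1)p_t+\delta_t\varphi_t}\geq0.
\end{equation}

So the sequence $E_t$ is nondecreasing. It ends either with $E_{\ell-1}=0$, or with $E_\ell=\varphi_\ell$, which is zero by Proposition \ref{recursion}(1). Hence all $E_t$ are zero. In particular $|\nu|=d-2+c(\nu)$, which proves the inequality.

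Moreover \eqref{increase} is an equality at each descent with $\varphi_t>0$. By Proposition \ref{recursion}(3), $p_t=\varphi_t$ can hold at a descent only for $t=1$, and $\varphi_t=j_{t+1}-1$ forces equality in \eqref{tail}. So each descent $t$ satisfies one of:
\begin{enumerate}
\item[(a)] $\delta_t=1$ and $t=1$;
\item[(b)] $\delta_t=1$ and equality holds in \eqref{tail};
\item[(c)] $t=\ell-1$ and $j_\ell=1$.
\end{enumerate}
If $c(\nu)=3$, there are two descents. The second satisfies (b) or (c), so it is $\ell-1$, and $j_\ell$ is $1$ or $j_{\ell-1}-1$. If the first satisfies (a), the columns are as in (i) or (iii). If it satisfies (b), they are as in (ii). The value of $jk$ follows from $|\nu|=d+1$.

For the converse, (i) is the case $m=1$ of Proposition \ref{euclid}. In (ii) we have $\varphi_{k-1}=d-1-(k-1)j=j-2>0$. So \eqref{special} gives $\psi_{k-1}=j-1$ and $\varphi_k=0$, and Proposition \ref{recursion}(2) applies.
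\end{proof}

\begin{proof}[Proof of Theorem \ref{module}]
Take $q=3$. Both $n=d$ and $n=d+1$ satisfy \eqref{range}. By Theorem \ref{triangular} and Proposition \ref{classify},
\begin{equation}\label{twospaces}
\begin{aligned}
&I_d\cap M_{d,3}=0,\\
&I_d\cap M_{d+1,3}\neq0\iff d-1\text{ or }d+1\text{ is composite}.
\end{aligned}
\end{equation}

First I determine which modules meet these spaces. Let $S_\lambda V^*\subset S^d(S^dV^*)$ be a submodule. Since $\lambda$ has at most $d$ rows, the part of $S_\lambda V^*$ that transforms by $\det(g_W)^2$ is zero unless $\lambda=(2^d)+\mu$ for a partition $\mu$. In that case it is the $GL(U)$-module $S_{\lambda/(2^d)}U^*=S_\mu U^*$. It meets $M_{n,3}$ nontrivially if and only if $S_\mu$ occurs in $S^{d(d-2)-n}\otimes S^{n-3}\otimes\Lambda^3$. Put $N=d^2-3d-1$, and note that $N\geq d-2$. By Pieri's rule, this condition says that $\mu$ is obtained by adding three cells, no two in the same row, to a partition
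$$(N+e,\ d-2-e),\qquad\text{where }\ \begin{cases}e\geq0&\text{if } n=d+1,\\ e\geq1&\text{if } n=d.\end{cases}$$

For $\lambda=\lambda(d)$ we have $\mu=(N+1,d-1,1)$, which is of this form with $e=0$. So if $S_{\lambda(d)}V^*$ occurs in $I_d$, then $d-1$ or $d+1$ is composite by \eqref{twospaces}.

For the converse, consider any submodule $S_{(2^d)+\mu}V^*\subset I_d$ that meets $M_{d+1,3}$. It does not meet $M_{d,3}$, so $\mu$ arises only with $e=0$. Hence either $\mu_1=N$, or $\mu$ is $(N+1,d-1,1)$ or $(N+1,d-2,1,1)$. The last partition also arises with $e=1$, so it is excluded.

Now suppose that $S_{\lambda(d)}V^*$ does not occur in $I_d$. Then every $F\in I_d\cap M_{d+1,3}$ lies in a sum of $GL(U)$-modules $S_\mu U^*$ with $\mu_1=N$. In such a module the weight in $y$ is at most $N$, and $F$ already has weight $d(d-2)-(d+1)=N$ in $y$. Therefore $\partial F=0$, where $\partial$ is the operator induced by the infinitesimal substitution $y\mapsto y+\varepsilon z_1$. Under the identification \eqref{identify}, $\partial$ is the derivation with
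$$\partial[mz_1]=(1+\deg_ym)\,[my],\qquad\partial[m]=0\ \text{ if } z_1\nmid m.$$
It remains to find, when $d-1$ or $d+1$ is composite, an element $F\in I_d\cap M_{d+1,3}$ with $\partial F\neq0$.

Among the partitions of $d+1$ with at least three corners on which $D_d$ vanishes, choose $\nu$ maximal in the dominance order. By Proposition \ref{classify}, it exists and has exactly three corners. It is not of type (iii), because moving the bottom cell of the first column to the end of the first row would give a larger partition of type (ii). So the first row of $\nu$ ends in a corner. Let $G$ be the set of all three corners. By Theorem \ref{triangular}, the rows of $T$ indexed by elements $\geq(\nu,G)$ are supported on the columns $>(\nu,G)$, and the submatrix with rows and columns $>(\nu,G)$ is invertible. So $I_d$ contains an element
$$F=F_{\nu,G}+\sum_{\rho\,\vartriangleright\,\nu}\ \sum_K\alpha_{\rho,K}F_{\rho,K}.$$

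Let $\nu^-$ be $\nu$ with the last cell of its first row removed. For each product $[m_1]\cdots[m_d]$ occurring in $\partial F_{\rho,K}$, the numbers $d-2-\deg_ym_i$ form a partition obtained from $\rho$ by removing one cell. Every partition obtained by adding a cell to $\nu^-$ is $\trianglelefteq\nu$. Hence the product
$$[x^{\nu_1-1}y^{d-1-\nu_1}]\prod_{i=2}^d[m_i^{\rm id}],$$
whose partition is $\nu^-$, does not occur in $\partial F_{\rho,K}$ for $\rho\vartriangleright\nu$. In $\partial F_{\nu,G}$ it arises only from the term $\pi={\rm id}$ of \eqref{defF}, with coefficient $d-1-\nu_1>0$. Therefore $\partial F\neq0$, and $S_{\lambda(d)}V^*$ occurs in $I_d$.
\end{proof}

\end{document}
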